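\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pivot}{\textsc{Pivot}}
\newcommand{\steer}{\textsc{Steer}}

\begin{document}
\title{The Price of Maximality: Lower Bounds for Maximal Independent Set\\ and Pivot in the Local Computation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local computation algorithm (LCA) for maximal independent set (MIS) decides whether a given node is in the set after probing a small part of the graph. On graphs of maximum degree $\Delta$, it is known that $\mathrm{poly}(\Delta)\log n$ probes suffice. For correlation clustering, a pruned version of the \pivot{} algorithm needs only $O(\Delta/\eps)$ probes, but its pivots no longer form a maximal independent set. We show that maximality cannot be had at this price: every LCA for MIS needs $\Delta^{2-o(1)}$ probes, even when $n$ is polynomial in $\Delta$. To our knowledge, this is the first lower bound of the form $\Delta^{1+\Omega(1)}$ for general, adaptive algorithms in this regime. For the random greedy MIS computed by \pivot, we prove that any algorithm needs $\Omega(\Delta^3/\log\Delta)$ probes in the worst case and $\Omega(\Delta^2/\log\Delta)$ probes on average. The last bound is tight up to the logarithmic factor.
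\end{abstract}

\section{Introduction}
We study how much of a graph one has to read in order to tell whether a node belongs to a maximal independent set (MIS). The answers given for different nodes must all agree with one MIS. This has been a benchmark problem for local computation algorithms (LCAs) since the model was introduced \cite{RTVX,ARVX}, and it underlies local algorithms for matching, vertex cover, and clustering \cite{NO,YYI,DMM24}.

Let $n$ be the number of nodes and $\Delta$ the maximum degree. Up to factors polylogarithmic in $n$, the first algorithms used a number of probes exponential in $\Delta$ \cite{RTVX,ARVX}. This was reduced to a quasi-polynomial \cite{LRY,Gha16,GU}, and Ghaffari \cite{Gha22} then achieved $\mathrm{poly}(\Delta)\log n$. Much less is known about lower bounds. A node that joins the set may have to read its own adjacency list, which suggests a cost of $\Omega(\Delta)$; see also \cite{PR}. We know of no earlier result that excludes an algorithm with $\Delta\cdot\mathrm{polylog}\,n$ probes.

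There were reasons to hope for such an algorithm. The \pivot{} algorithm for correlation clustering \cite{ACN} scans the nodes in a random order, and its pivots are the greedy MIS for that order. Yoshida, Yamamoto, and Ito \cite{YYI} proved that the recursive implementation makes only $O(\Delta)$ calls from an average node. Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM24} showed that the recursion can be stopped after $O(1/\eps)$ calls. Their \textsc{Pruned Pivot} is a $(3+\eps)$-approximation for correlation clustering that uses $O(\Delta/\eps)$ probes. However, the pivots that survive pruning need not be maximal. Later work returned to the unpruned recursion \cite{DMM26,DMMR,MS}. This leaves a basic question: can an MIS, by any method, be computed with a number of probes nearly linear in $\Delta$?

\subsection{Our Contributions}
We answer this question in the negative.

\begin{theorem}[Lower bound for MIS]\label{thm:mis}
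Fix $0<\eps<1$. Let $\Delta$ be sufficiently large and $n\ge\Delta^{40}$. Every LCA that computes an MIS with probability at least $1/2$ on all $n$-node graphs of maximum degree at most $\Delta$ makes more than $\Delta^{2-\eps}$ probes on some query.
\end{theorem}

The algorithm may be adaptive, may probe any node of the graph, and may use unlimited time and shared randomness. Taking $n=\Delta^{40}$ shows that no LCA for MIS has probe complexity $\Delta^{2-\eps}n^{o(1)}$. The pivots of \pivot{} form an MIS however they are selected. Thus no rule for selecting pivots can match the probe complexity of \textsc{Pruned Pivot} without some form of pruning.

When the order is prescribed, we obtain a higher exponent.

\begin{theorem}[Lower bound for \pivot]\label{thm:pivot}
There is a constant $c>0$ such that the following holds for all sufficiently large $\Delta$ and all $n\ge\Delta^{40}$. Suppose an algorithm has free access to a uniformly random order $\pi$ and makes at most $c\Delta^3/\ln\Delta$ probes per query. Then there is a graph of maximum degree at most $\Delta$, padded to $n$ nodes with isolated nodes, with the following property. On a random node of the unpadded graph, the algorithm errs about whether it is a pivot for $\pi$ with probability at least $c/\Delta$.
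\end{theorem}

So an algorithm with error probability $o(1/\Delta)$ must exceed this budget with probability $\Omega(1/\Delta)$, and its average number of probes is $\Omega(\Delta^2/\log\Delta)$. The recursive implementation makes $O(\Delta)$ calls on average \cite{YYI,DMM24}, each with $O(\Delta)$ probes. It is therefore optimal among all algorithms, up to a logarithmic factor.

We do not know whether the exponent in Theorem~\ref{thm:mis} is tight. That theorem concerns the worst query and gives no superlinear bound for the average query.

\subsection{Comparison to prior work}
Lower bounds on distributed rounds \cite{KMW,BBH,KS} do not directly give polynomial lower bounds on probes, since MIS can be solved in $O(\log n)$ rounds. Azarmehr, Behnezhad, Ghafari, and Sudan \cite{ABGS} proved a superpolynomial bound in $\Delta$ for \emph{non-adaptive} LCAs. By \cite{Gha22}, that bound does not extend to adaptive ones. Behnezhad, Roghani, and Rubinstein \cite{BRR} proved a $\Delta^{\Omega(1/\eps)}$ bound for adaptive algorithms that find a near-maximum matching. There the input forces the structure of every good solution. An MIS algorithm has more freedom, since any node can be put into the set.

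Our proof uses the coincidence of two known thresholds in random $\Delta$-regular graphs. Every dominating set has density at least $(1-o(1))\ln\Delta/\Delta$ \cite{AW}. Every independent set found by a local algorithm has density at most $(1+o(1))\ln\Delta/\Delta$. The latter is a theorem of Rahman and Vir\'ag \cite{RV}, which builds on work of Gamarnik and Sudan \cite{GS}. A locally computed MIS thus has no density to spare.

Our main technical contribution is that an algorithm with $\Delta^{2-\eps}$ probes loses a constant fraction of this density (Theorem~\ref{thm:tree}). Such an algorithm can afford only $o(\Delta)$ probes for a typical neighbor. We turn its way of dismissing neighbors into a test with $o(\Delta)$ probes that is passed by almost all nodes of the independent set, but by only a $\Delta^{-\Omega(\eps)}$ fraction of all nodes. The algorithm then effectively works in a tree of degree $\Delta^{1-\Omega(\eps)}$, where it would beat the bound of Rahman and Vir\'ag.

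Several tools are borrowed. The fact that conditioning on a not too rare event barely affects a typical coordinate is used as in proofs of parallel repetition \cite{Raz,Hol}. We neutralize probes to distant nodes by hiding the graph in a large name space, as in \cite{GHL}. The proof of Theorem~\ref{thm:pivot} applies a perturbation argument in the spirit of O'Donnell and Servedio \cite{OS} to the standard differential equations for greedy MIS on trees; see \cite{KMMS}.

\section{Preliminaries}
All asymptotic notation refers to $\Delta\to\infty$.

\medskip\noindent\textbf{The LCA model.}
The input is a simple graph on the node set $[n]$. A \emph{probe} names any node and asks for its degree or for its $i$-th neighbor. Given a query node and a random seed shared by all queries, an LCA makes probes and then accepts or rejects the node. It computes an MIS with probability $1/2$ if, for each graph, the accepted nodes form an MIS with at least this probability over the seed.

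\medskip\noindent\textbf{The random tree.}
Most of the analysis takes place on the infinite $\Delta$-regular tree. Each node has a \emph{label} in $[n]$ and \emph{ports} $1,\dots,\Delta$, one for each incident edge. A \emph{branch} consists of a top node, an \emph{entry port} of that node, and a branch behind each of its other $\Delta-1$ ports. A \emph{rooted tree} is a root with a branch behind each of its $\Delta$ ports. In a random branch or a random rooted tree, all labels and entry ports are independent and uniform. We write $P$ for this distribution.

For a rooted tree $\omega$ and a port $j$, let $\omega^{-j}$ be the branch obtained by deleting what is behind $j$ and declaring $j$ the entry port. If $\omega\sim P$ and $j$ is uniform, then $\omega^{-j}$ is a random branch. A \emph{random edge} is a random rooted tree with a uniformly chosen edge at the root. Its distribution is symmetric in the two ends: the two ports of the edge are independent and uniform, and the ends have independent labels and independent random branches behind their other ports.

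A \emph{rule} is a deterministic decision tree that is given the label of the root and eventually accepts or rejects. In one probe, it selects an unexplored port of a discovered node and learns the entry port and label of the node behind it. Given any history, the answer is uniform in $\Sigma=[\Delta]\times[n]$. We identify a rule $F$ with the event that it accepts. Its \emph{density} is $P(F)$. Its \emph{conflict probability} $\kappa(F)$ is the probability that it accepts at both ends of a random edge.

A \emph{factor of i.i.d.} on a tree assigns independent uniform numbers in $[0,1]$ to the nodes and computes its output from them by a measurable map that commutes with the automorphisms of the tree.

\begin{theorem}[Rahman and Vir\'ag \cite{RV}]\label{thm:rv}
Every factor of i.i.d.\ independent set of the $D$-regular tree contains a given node with probability at most $(1+o(1))\ln D/D$, uniformly as $D\to\infty$.
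\end{theorem}

\noindent\textbf{The hard instance.}
Let $N=2\Delta^{14}$ and $n\ge\Delta^{40}$. Take $N$ nodes with $\Delta$ ports each and pair all ports uniformly at random. Call the resulting multigraph $H$. Give its nodes independent uniform labels in $[n]$. The input $G$ is obtained by naming each node of $H$ by its label, deleting loops, merging parallel edges, and leaving all unused names isolated. Adjacency lists follow the order of the ports. If two labels coincide, which has probability $O(\Delta^{-12})$, we let $G$ be empty.

An LCA with a fixed seed has a \emph{tree version}. This is the rule that simulates the LCA on the label of the root. A probe to the label of a discovered node is forwarded to that node. A probe to any other name is answered as if that name were isolated.

\begin{lemma}\label{lem:local}
Pick two independent uniform ports of $H$. Run a constant number of LCAs with fixed seeds on $G$, each from an end of one of the two corresponding edges, with at most $s\ge1$ probes in total. This experiment can be coupled with the tree versions on two independent random edges so that all runs agree with probability $1-O(s^2\Delta^{-12})$.
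\end{lemma}
\begin{proof}
Reveal the pairing as it is needed. Whenever a run discovers a node, reveal the partners of all its ports. There are $O(s\Delta)$ such steps, so the probability that one of them reaches a previously revealed node is $O(s^2\Delta^2/N)$. Otherwise each step reaches a new node at a uniform port, as in the tree. The discovered nodes then have no loops or parallel edges, so their adjacency lists in $G$ and $H$ agree. The labels of the nodes that a run has not discovered are independent of what it has seen. Hence a probe to an unseen name hits a node of $H$ with probability at most $N/n$. Adding the probability of equal labels proves the lemma.
\end{proof}

The next fact is known for fixed $\Delta$ \cite{AW}. We include a proof because our $N$ is only polynomial in $\Delta$.

\begin{lemma}\label{lem:dom}
Fix $0<\eta<1$. With probability $1-o(1)$, every dominating set of $H$ has more than $(1-\eta)N\ln\Delta/\Delta$ nodes.
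\end{lemma}
\begin{proof}
Fix a set $S$ of $s=\lfloor(1-\eta)N\ln\Delta/\Delta\rfloor$ nodes. At most $s\Delta$ ports outside $S$ are paired with ports in $S$. Given their number, they form a uniform subset of the outside ports. The set $S$ dominates if and only if this subset contains a port of every outside node, which is an increasing event.

Now select each outside port independently with probability $p=s/(N-s)$. The number selected is binomial with integer mean $s\Delta$, so it is at least $s\Delta$ with probability at least $1/2$. Therefore $S$ dominates with probability at most
\[
2\bigl(1-(1-p)^\Delta\bigr)^{N-s}\le 2\exp\bigl(-(1-o(1))N\Delta^{-1+\eta}\bigr).
\]
There are only $\exp(O(N\ln^2\Delta/\Delta))$ choices of $S$.
\end{proof}

\section{Lower Bound for Maximal Independent Set}
We derive Theorem~\ref{thm:mis} from the following statement about rules, which does not mention maximality.

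\begin{theorem}\label{thm:tree}
Fix $0<\eps<1$ and let $n\ge\Delta$. If a rule $F$ makes at most $\Delta^{2-\eps}$ probes and $\kappa(F)\le\Delta^{-3}$, then
\[
P(F)\le\Bigl(1-\frac{\eps}{4}+o(1)\Bigr)\frac{\ln\Delta}{\Delta}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Suppose an LCA makes at most $\Delta^{2-\eps}$ probes. Fix a seed for which it computes an MIS of the random input $G$ with probability at least $1/2$, and let $F$ be its tree version. Let $X$ be the fraction of nodes of $H$ that the LCA accepts. Let $Y$ be the fraction of ports of $H$ whose edge joins two distinct accepted nodes.

Lemma~\ref{lem:local} with $s=O(\Delta^2)$ shows that $\E X=P(F)+O(\Delta^{-8})$ and $\E X^2=P(F)^2+O(\Delta^{-8})$. The same holds for $Y$ with $\kappa(F)$ in place of $P(F)$. By Chebyshev's inequality, with probability $1-o(1)$ we have
\[
|X-P(F)|\le\Delta^{-3}\qquad\text{and}\qquad|Y-\kappa(F)|\le\Delta^{-3}.
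\]
Thus there is an outcome in which these inequalities hold, the labels are distinct, the conclusion of Lemma~\ref{lem:dom} holds with $\eta=\eps/5$, and the output is an MIS of $G$. In this outcome $Y=0$ and the accepted nodes of $H$ dominate $H$. Hence $\kappa(F)\le\Delta^{-3}$ and $P(F)\ge(1-\eps/5-o(1))\ln\Delta/\Delta$. This contradicts Theorem~\ref{thm:tree}.
\end{proof}

Theorem~\ref{thm:tree} rests on two lemmas. The first finds a cheap test that rarely accepts but catches a constant fraction of the nodes accepted by $F$.

\begin{lemma}\label{lem:test}
Let $F$ be a rule with at most $q$ probes and density $\mu>0$, and suppose $\kappa(F)<\mu^2/12$. Let $k,\ell$ be positive integers with $k\ell\le\Delta/12$, and put
\[
\beta=\frac{q}{\ell\Delta}+3\sqrt{\frac{\ln(1/\mu)}{2k}}.
\]
Then there is a rule $T$ with at most $\ell$ probes such that $P(T)\le8\beta$ and $P(T\mid F)\ge1/8$.
\end{lemma}

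The second says that an independent set confined to such a test cannot be dense.

\begin{lemma}\label{lem:reduce}
Fix $0<c<1$. Let $F$ be a rule with at most $\Delta^2$ probes and $\kappa(F)\le\Delta^{-3}$. Let $T$ be a rule with at most $\Delta^{1-c}$ probes and $\Delta^{-c}\le P(T)\le3\Delta^{-c}$. Then
\[
P(F\cap T)\le(1-c+o(1))\frac{\ln\Delta}{\Delta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\ell=\lfloor\Delta^{1-2\eps/3}\rfloor$, $k=\lfloor\Delta^{2\eps/3}/12\rfloor$, and $F_0=F$. While $P(F_s)>1/\Delta$, apply Lemma~\ref{lem:test} to $F_s$ to get $T_s$, and let $F_{s+1}=F_s\setminus T_s$. The lemma applies because $\kappa(F_s)\le\kappa(F)\le\Delta^{-3}<P(F_s)^2/12$.

Each step multiplies the density by at most $7/8$, so there are at most $\lceil8\ln\Delta\rceil$ steps. Consequently every $F_s$ makes at most $2\Delta^{2-\eps}$ probes, and $P(T_s)=O(\Delta^{-\eps/3}\sqrt{\ln\Delta})$.

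Let $T$ accept if some $T_s$ accepts or if the label of the root is at most $\lceil n\Delta^{-\eps/4}\rceil$. For large $\Delta$, this rule satisfies the assumptions of Lemma~\ref{lem:reduce} with $c=\eps/4$. Since $P(F\setminus T)\le1/\Delta$, the theorem follows.
\end{proof}

\subsection{Steered Runs}
In this subsection and the next, $F,q,\mu,k,\ell,\beta$ are as in Lemma~\ref{lem:test}, and $\nu=P(\,\cdot\mid F)$. We truncate all trees at a depth that no run can reach, so all probability spaces are finite.

We would like to take an accepted root, attach an arbitrary branch $X$ to one of its ports, and see whether the root is still accepted. This does not work directly. For example, $F$ may depend on the parity of all neighboring labels, and then any change destroys acceptance. We therefore set aside a few more ports and choose the answers behind them during the run, so as to keep it on course.

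Choose a uniform $k$-element set $K$ of ports, a uniform $i\in K$, and an independent $\omega\sim\nu$. Let $W$ consist of the root label of $\omega$ and its branches behind the ports outside $K$. For a partial transcript $\tau$ of $F$, let
\[
M_W(\tau)=P(F\mid W,\tau).
\]
We write $\tau a$ for $\tau$ extended by the answer $a$ to the next probe. Algorithm~\ref{alg:steer} runs $F$ with a given branch $X$ behind port $i$.

\begin{algorithm}[h]
\caption{$\steer(K,i,W;X)$}\label{alg:steer}
\begin{algorithmic}[1]
\STATE Let $\tau$ be the empty transcript and $L\gets1$.
\WHILE{$F$ requests another probe}
\IF{the probe is behind a root port outside $K$}
\STATE Read the answer $a$ from $W$.
\ELSIF{the probe is behind a root port in $K\setminus\{i\}$}
\STATE Choose the answer $a\in\Sigma$ with probability $M_W(\tau a)/(|\Sigma|\,M_W(\tau))$.\label{line:steer}
\ELSE
\STATE If $X$ has already been probed $\ell$ times, \textbf{fail}.\label{line:limit}
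\STATE Read $a$ from $X$ and set $L\gets L\cdot M_W(\tau a)/M_W(\tau)$. If $L=0$, \textbf{fail}.
\ENDIF
\STATE $\tau\gets\tau a$.
\ENDWHILE
\STATE \textbf{succeed} if $L\ge1/2$, and \textbf{fail} otherwise.
\end{algorithmic}
\end{algorithm}

The probabilities in line~\ref{line:steer} sum to one because the answer is uniform under $P$ given $W$ and $\tau$. We call the answers chosen there \emph{steered}. The value $M_W(\tau)$ is positive at the start and stays positive until the run fails. So $F$ accepts in every successful run. Probes answered from $W$ do not change $M_W$. Hence, on an accepting transcript,
\begin{equation}\label{eq:tel}
\prod_{\text{probes behind }K}\frac{M_W(\tau a)}{M_W(\tau)}=\frac1{M_W(\emptyset)}.
\end{equation}

\begin{claim}\label{cl:typical}
If $X$ is an independent random branch, then \steer{} fails with probability at most $\beta$.
\end{claim}
\begin{proof}
Remove line~\ref{line:limit} for now, and let $Q$ be the distribution of $K,i,W$ and the final transcript. Let $\tilde\nu$ be the distribution of $K,i,W$ and the transcript of $F$ on $\omega$. Under $\tilde\nu$, \emph{every} answer behind $K$ is drawn as in line~\ref{line:steer}. Under $Q$, the answers behind $i$ are uniform instead. Thus the density of $\tilde\nu$ with respect to $Q$ is $L$.

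The quantity $L$ is the part of the product in (\ref{eq:tel}) that belongs to port $i$. Under $\tilde\nu$, this port is uniform in $K$ and independent of $\omega$. By Jensen's inequality,
\[
\mathrm{KL}(\tilde\nu\,\|\,Q)=\E_{\tilde\nu}\ln L=\frac1k\,\E_{\tilde\nu}\ln\frac1{M_W(\emptyset)}\le\frac1k\ln\E_{\tilde\nu}\frac1{M_W(\emptyset)}\le\frac{\ln(1/\mu)}k .
\]
The last step holds because $W$ has probability $P(W)M_W(\emptyset)/\mu$ under $\nu$. By Pinsker's inequality, the total variation distance $t$ between $\tilde\nu$ and $Q$ is at most $\sqrt{\ln(1/\mu)/(2k)}$.

We have $\tilde\nu(L<1/2)\le Q(L<1/2)/2$, and therefore $Q(L<1/2)\le2t$. In any run of $F$, at most $q/\ell$ branches of the root receive more than $\ell$ probes. Under $\tilde\nu$, port $i$ is uniform in $[\Delta]$ and independent of the run. So it receives more than $\ell$ probes with probability at most $q/(\ell\Delta)$ under $\tilde\nu$, and at most $q/(\ell\Delta)+t$ under $Q$. The two causes of failure add up to at most $\beta$.
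\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}
We now show that \steer{} fails often when the top of $X$ is itself an accepted node. If it did not, we could glue two steered runs together and get adjacent accepted nodes.

\begin{claim}\label{cl:accepted}
Let $\omega'\sim\nu$ and a uniform port $j$ be independent of each other and of $(K,i,W)$. Then $\steer(K,i,W;\omega'^{-j})$ fails with probability at least $1/4$.
\end{claim}
\begin{proof}
Suppose not. Take independent copies $(K,i,\omega)$ and $(K',j,\omega')$ of the random choices above, with corresponding $W$ and $W'$. Using independent coins, run
\[
\steer(K,i,W;\omega'^{-j})\qquad\text{and}\qquad\steer(K',j,W';\omega^{-i}).
\]
Each run fails with probability less than $1/4$. The first run probes at most $\ell$ ports of the root of $\omega'$. Given $j$, it is independent of $K'\setminus\{j\}$, which is a uniform set of $k-1$ other ports. So it probes a port in $K'\setminus\{j\}$ with probability at most $(k-1)\ell/(\Delta-1)\le1/12$. The same holds for the second run and $K\setminus\{i\}$. Let $\mathcal G$ be the event that both runs succeed and neither probes these reserved ports of the other root. Then $\Pr(\mathcal G)>1/3$.

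Fix $K,K',i,j$. On $\mathcal G$, the two runs are determined by $W$, $W'$, and their sequences $\mathbf a,\mathbf a'$ of steered answers. Consider a random edge with ports $i$ and $j$. Associate with $(W,W',\mathbf a,\mathbf a')$ the following event: the two ends have data $W$ and $W'$, the probes behind $K\setminus\{i\}$ have answers $\mathbf a$, and the probes behind $K'\setminus\{j\}$ have answers $\mathbf a'$. These conditions concern disjoint parts of the tree, so the event has probability
\begin{equation}\label{eq:cyl}
P(W)\,P(W')\,|\Sigma|^{-|\mathbf a|-|\mathbf a'|}.
\end{equation}
On this event, $F$ repeats the first run at one end and the second run at the other. Hence it accepts at both ends. Different outcomes give disjoint events: for fixed $W,W'$, two different runs first differ in the answer to the same probe.

We compare (\ref{eq:cyl}) with the probability of the same outcome in our experiment. Let $L,L'\ge1/2$ be the final values in the two runs. The probability of $W$ is $P(W)M_W(\emptyset)/\mu$. By (\ref{eq:tel}), the probability of the steered answers $\mathbf a$ is $|\Sigma|^{-|\mathbf a|}/(M_W(\emptyset)L)$. The second run is analogous. Thus the outcome has probability (\ref{eq:cyl}) times $1/(\mu^2LL')\le4/\mu^2$.

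Summing over all outcomes in $\mathcal G$ and averaging over $K,K',i,j$ gives $1/3<4\kappa(F)/\mu^2$. This contradicts $\kappa(F)<\mu^2/12$.
\end{proof}

To finish the proof of Lemma~\ref{lem:test}, consider the following randomized test on a rooted tree $\omega'$. It draws $K,i,W$ and a uniform port $j$, and accepts if $\steer(K,i,W;\omega'^{-j})$ fails. It makes at most $\ell$ probes to $\omega'$. By Claims~\ref{cl:typical} and~\ref{cl:accepted}, it accepts with probability at most $\beta$ under $P$ and at least $1/4$ under $\nu$. So we can fix its coins to get a rule $T$ with
\[
\nu(T)-\frac{P(T)}{8\beta}\ge\frac14-\frac18=\frac18 .
\]
This implies both $\nu(T)\ge1/8$ and $P(T)\le8\beta$.\qed

\subsection{Proof of Lemma~\ref{lem:reduce}}
We will use $F$ to build an independent set in a regular tree of smaller degree. Let $p=P(T)$. By adding idle probes, we may assume that $T$ always probes exactly $\lfloor\Delta^{1-c}\rfloor$ ports of the root. Call the other $m=\Delta-\lfloor\Delta^{1-c}\rfloor$ ports \emph{free}. Given the transcript of $T$, the branches behind the free ports are independent random branches.

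\paragraph{Good branches and links.}
Call a branch \emph{good} if $T$, started at its top node, accepts without probing the entry port. This depends only on the branch. A random branch is good with probability $g=pm/\Delta$. Let $\Gamma$ be the distribution of a random branch conditioned on being good.

A \emph{link} of a tree $\omega\in T$ is a free port with a good branch behind it. Let $J(\omega)$ be the set of links. Under $P(\,\cdot\mid T)$, the size $|J|$ is binomial with mean
\[
h=mg=(1-o(1))p\Delta=\Theta(\Delta^{1-c}).
\]
Let $P^*$ be the distribution with density $\mathbf 1_T\,|J|/(ph)$ with respect to $P$. It has two properties.
\begin{enumerate}
\item[(i)] Given $J$ and everything outside the branches behind the links, those branches are independent with distribution $\Gamma$. This holds under $P(\,\cdot\mid T)$, and the extra weight depends only on $J$.
\item[(ii)] If $\omega\sim P^*$ and $j$ is uniform in $J(\omega)$, then $\omega^{-j}\sim\Gamma$. Indeed, $(\omega,j)$ is a random tree with a uniform port, conditioned on two independent events: $\omega^{-j}$ is good, and the branch behind $j$ is good.
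\end{enumerate}
Let $D=\lceil h-h^{2/3}\rceil$ and $\zeta=P(|J|<D\mid T)$. By the Chernoff bound, $\zeta\le\exp(-\Omega(h^{1/3}))$, which is smaller than every fixed power of $1/\Delta$. Since $D\le h$, we also have $P^*(|J|<D)\le\zeta$.

\paragraph{Building a $\Delta$-regular tree around a $D$-regular tree.}
Let $\mathbb T_D$ be the $D$-regular tree. Each node $x$ of $\mathbb T_D$ independently draws $\omega_x$ from $P^*$ conditioned on $|J|\ge D$, and identifies itself with the root of $\omega_x$. It assigns its $D$ edges to distinct links of $\omega_x$ uniformly at random and discards the branches behind these links. The edges of $\mathbb T_D$ now join the remaining pieces into one $\Delta$-regular tree with labels and ports.

Let $I$ consist of the nodes of $\mathbb T_D$ at which $F$ accepts in this tree while rejecting at all $\Delta$ neighbors. This set is independent in $\mathbb T_D$. It is also a factor of i.i.d. The random number at $x$ can encode $\omega_x$, a uniformly random ordered list of $D$ links, and a further uniform number. Node $x$ assigns the list to its neighbors in the order of their further numbers.

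\begin{claim}\label{cl:glue}
For every rule with fewer than $\Delta^4$ probes, its probability of accepting at a node $x$ of $\mathbb T_D$ differs from its probability of accepting under $P^*$ by at most $\Delta^4\zeta$.
\end{claim}
\begin{proof}
Consider the following process. Draw a tree from $P^*$ at $x$. If it has at least $D$ links, choose $D$ of them uniformly. Replace the branch behind each chosen link by $\omega^{-j}$, for a fresh $\omega\sim P^*$ and a uniform $j\in J(\omega)$. In each fresh tree that has at least $D$ links, choose $D-1$ further links and repeat.

By (i) and (ii), every replacement exchanges a branch with distribution $\Gamma$ for an independent one with the same distribution. Each bounded neighborhood of $x$ is final after finitely many rounds. So the result has distribution $P^*$.

This process differs from our construction only in that it does not reject draws with $|J|<D$. Couple the two as the rule explores the tree. The rule meets at most $\Delta^4$ nodes of $\mathbb T_D$, and at each of them the two draws differ with probability at most $\zeta$.
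\end{proof}

\paragraph{The density of $I$.}
Membership in $I$ is decided with fewer than $\Delta^4$ probes. By the definition of $P^*$,
\[
P^*(F)\ge\frac{D}{ph}\bigl(P(F\cap T)-\zeta\bigr).
\]
The density of $P^*$ with respect to $P$ is at most $\Delta/(ph)$. So the $P^*$-probability that $F$ accepts at the root and at some neighbor is at most $\frac{\Delta}{ph}\cdot\Delta\kappa(F)\le\frac1{ph\Delta}$. Claim~\ref{cl:glue} and Theorem~\ref{thm:rv} now give
\[
\frac{D}{ph}\Bigl(P(F\cap T)-\zeta-\frac1{D\Delta}\Bigr)-\Delta^4\zeta\;\le\;\Pr(x\in I)\;\le\;(1+o(1))\frac{\ln D}{D}.
\]
Both $D$ and $h$ equal $(1-o(1))p\Delta$. Therefore
\[
P(F\cap T)\le(1+o(1))\frac{\ln(p\Delta)}{\Delta}=(1-c+o(1))\frac{\ln\Delta}{\Delta}.
\]
This proves Lemma~\ref{lem:reduce} and completes the proof of Theorem~\ref{thm:mis}.\qed

\section{Lower Bound for \pivot}
We now prove Theorem~\ref{thm:pivot}. A node is a \emph{pivot} if none of its earlier neighbors is a pivot. The recursive implementation calls itself on the earlier neighbors of a node, in order, until it finds a pivot. Our plan is to perturb the ranks on alternate levels of the tree. The perturbation is too small to notice with few probes, but greedy amplifies it.

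\subsection{Greedy on the Tree}
In this section each node of the random tree has a uniform \emph{rank} $t\in[0,1]$ and the label $\lceil nt\rceil$. Nodes of smaller rank come earlier. Let $\delta=b/\Delta$ with $b=10^{-4}$, and define the probability density
\[
w(t)=\begin{cases}1-\delta,&0\le t\le1/\Delta,\\ 1,&1/\Delta<t\le1/2,\\ 1+2\delta/\Delta,&1/2<t\le1.\end{cases}
\]
Under $P_+$, the nodes at odd depth have rank density $w$. Under $P_-$, the nodes at positive even depth do. All other ranks remain uniform. Under each of $P,P_+,P_-$, the expected number of paths from the root with decreasing ranks is finite, so the recursion terminates almost surely. Let $\mathcal A$ be the event that the root is a pivot with rank in $[1/4,1/2]$.

\begin{lemma}\label{lem:greedy}
We have $P(\mathcal A)\le1/\Delta$ and $P_+(\mathcal A)-P_-(\mathcal A)\ge\delta/30$. Under $P$, the recursion makes at most $\Delta+1$ calls in expectation.
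\end{lemma}
\begin{proof}
Put $d=\Delta-1$. Consider a branch whose levels alternate between density $w$ and the uniform density, and run greedy on this branch alone. Let $u(t)$ be the probability that its top is \emph{not} a pivot of rank less than $t$ when the top has density $w$. Let $v(t)$ be the same probability when the top is uniform. A node of rank $t$ is a pivot exactly when none of its children is a pivot of rank less than $t$ in its own branch. Hence
\[
u'=-w\,v^d,\qquad v'=-u^d,\qquad u(0)=v(0)=1.
\]
A root of rank $t$ is a pivot with probability $u(t)^\Delta$ under $P_+$ and $v(t)^\Delta$ under $P_-$. The equations give
\[
(u^\Delta-v^\Delta)'=\Delta(1-w)\,u^dv^d.
\]
On $[0,1/\Delta]$ we have $u,v\ge1-1/\Delta$, so $u^dv^d\ge e^{-2}$. On $(1/\Delta,1/2]$ the derivative is zero. Thus $u^\Delta-v^\Delta\ge\delta e^{-2}$ on $[1/4,1/2]$, and $P_+(\mathcal A)-P_-(\mathcal A)\ge\delta/(4e^2)\ge\delta/30$.

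Without the perturbation, both functions equal $z(t)=(1+(d-1)t)^{-1/(d-1)}$. For $t\ge1/4$ we have $z^\Delta\le z^{d-1}\le4/\Delta$, so $P(\mathcal A)\le1/\Delta$.

Finally, let $r(t)$ be the expected number of calls for a branch whose top has rank $t$. A child of rank $s<t$ is called if none of its siblings is an earlier pivot. So $r(t)=1+d\int_0^tz(s)^{d-1}r(s)\,ds$, and the solution is $r=z^{-d}$. A root of rank $t$ therefore makes $1+\Delta\int_0^tz^dr\,ds=1+\Delta t$ calls in expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pivot}}
Let $\gamma=b/1000$, and let $c\le b/10^4$ be a sufficiently small constant. Suppose an algorithm makes at most $q=c\Delta^3/\ln\Delta$ probes and has error probability less than $c/\Delta$ on every input.

Run it on the random input $G$ at a random node of $H$. Fix $\pi$ and the coins so that its error probability over $G$ and the node is at most $c/\Delta$. The distribution of $G$ is invariant under renaming nodes, so we may assume that $\pi$ orders the nodes by name. Let $F$ be the tree version, modified to reject unless the root has rank in $[1/4,1/2]$. Let $\mathcal B$ be the event that exactly one of $F$ and $\mathcal A$ holds.

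By Lemma~\ref{lem:greedy}, the recursion on the tree exceeds $\Delta^3$ calls with probability $O(\Delta^{-2})$. Apply Lemma~\ref{lem:local} with $s=O(\Delta^4)$ to the algorithm and to the recursion stopped after $\Delta^3$ calls. We get
\[
P(\mathcal B)\le\frac c\Delta+O(\Delta^{-2})\le\frac{2c}\Delta,\qquad P(F)\le\frac2\Delta .
\]

Let $Q$ be either $P_+$ or $P_-$. A probe to a new node adds $0$ or $\ln w(t)$ to the logarithm of the likelihood ratio of $Q$ to $P$, where $t$ is the rank of that node. This increment has absolute value at most $2\delta$. Under either measure, its conditional mean and second moment are $O(\delta^2/\Delta)=O(b^2/\Delta^3)$.

Let $L$ be the likelihood ratio accumulated over at most $q$ adaptive probes. The total drift of $\ln L$ is $o(1)$, and its total conditional variance is $V=O(cb^2/\ln\Delta)$. By Freedman's inequality \cite{Fre}, under both $P$ and $Q$,
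\begin{equation}\label{eq:freedman}
\Pr(|\ln L|>\gamma)\le2\exp\Bigl(-\Omega\Bigl(\frac{\gamma^2}{V+\gamma\delta}\Bigr)\Bigr)\le\Delta^{-2},
\end{equation}
provided that $c$ is small enough. Applying this to the run of $F$ gives
\begin{equation}\label{eq:F}
|Q(F)-P(F)|\le(e^\gamma-1)P(F)+2\Delta^{-2}\le\frac{3\gamma}\Delta+2\Delta^{-2}.
\end{equation}

It remains to check that $F$ rarely errs under $Q$. Run the recursion first and then $F$. Let $L_1$ be the likelihood ratio of the recursion's transcript and $L_2$ that of the new probes made by $F$. Each probe contributes at most $\int(1-w)^2/w\le4\delta^2/\Delta$ to the divergence $\mathrm{KL}(P\|Q)$. The recursion makes at most $\Delta(\Delta+1)$ probes in expectation under $P$, so the divergence on its transcript is at most $5b^2/\Delta$.

This divergence is at least $\E_P(\sqrt{L_1}-1)^2$. When $L_1>2$ we have $(\sqrt{L_1}-1)^2\ge L_1/12$. Hence $Q(L_1>2)\le60b^2/\Delta$. Using (\ref{eq:freedman}) for $L_2$, we obtain
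\begin{equation}\label{eq:B}
Q(\mathcal B)\le Q(L_1>2)+Q(L_2>2)+4P(\mathcal B)\le\frac{60b^2+8c}\Delta+\Delta^{-2}.
\end{equation}
By (\ref{eq:F}) and (\ref{eq:B}), for both choices of $Q$ and large $\Delta$,
\[
|Q(\mathcal A)-P(\mathcal A)|\le|Q(F)-P(F)|+Q(\mathcal B)+P(\mathcal B)\le\frac{60b^2+3\gamma+10c}\Delta+3\Delta^{-2}<\frac\delta{60}.
\]
Thus $P_+(\mathcal A)-P_-(\mathcal A)<\delta/30$, which contradicts Lemma~\ref{lem:greedy}.\qed

\begin{thebibliography}{99}\small
\bibitem{ACN} N. Ailon, M. Charikar, and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM}, 2008.
\bibitem{ARVX} N. Alon, R. Rubinfeld, S. Vardi, and N. Xie. Space-efficient local computation algorithms. In \emph{SODA}, 2012.
\bibitem{AW} N. Alon and N. Wormald. High degree graphs contain large-star factors. In \emph{Fete of Combinatorics and Computer Science}, 2010.
\bibitem{ABGS} A. Azarmehr, S. Behnezhad, A. Ghafari, and M. Sudan. Lower bounds for non-adaptive local computation algorithms. In \emph{FOCS}, 2025.
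\bibitem{BBH} A. Balliu, S. Brandt, J. Hirvonen, D. Olivetti, M. Rabie, and J. Suomela. Lower bounds for maximal matchings and maximal independent sets. \emph{J. ACM}, 2021.
\bibitem{BRR} S. Behnezhad, M. Roghani, and A. Rubinstein. Local computation algorithms for maximum matching: new lower bounds. In \emph{FOCS}, 2023.
\bibitem{DMM24} M. Dalirrooyfard, K. Makarychev, and S. Mitrovi\'c. Pruned Pivot: correlation clustering algorithm for dynamic, parallel, and local computation models. In \emph{ICML}, 2024. arXiv:2402.15668.
\bibitem{DMM26} M. Dalirrooyfard, K. Makarychev, and S. Mitrovi\'c. A simple average-case analysis of recursive randomized greedy MIS. arXiv:2604.01462, 2026.
\bibitem{DMMR} M. Dalirrooyfard, K. Makarychev, S. Mitrovi\'c, and S. Ramachandran. Randomized greedy MIS is fast at every node of a tree. arXiv:2611.10215, 2026.
\bibitem{Fre} D. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 1975.
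\bibitem{GS} D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.}, 2017.
\bibitem{Gha16} M. Ghaffari. An improved distributed algorithm for maximal independent set. In \emph{SODA}, 2016.
\bibitem{Gha22} M. Ghaffari. Local computation of maximal independent set. In \emph{FOCS}, 2022.
\bibitem{GU} M. Ghaffari and J. Uitto. Sparsifying distributed algorithms with ramifications in massively parallel computation and centralized local computation. In \emph{SODA}, 2019.
\bibitem{GHL} M. G\"o\"os, J. Hirvonen, R. Levi, M. Medina, and J. Suomela. Non-local probes do not help with many graph problems. In \emph{DISC}, 2016.
\bibitem{Hol} T. Holenstein. Parallel repetition: simplification and the no-signaling case. \emph{Theory of Computing}, 2009.
\bibitem{KS} S. Khoury and A. Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215, 2026.
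\bibitem{KMMS} M. Krivelevich, T. M\'esz\'aros, P. Michaeli, and C. Shikhelman. Greedy maximal independent sets via local limits. \emph{Random Structures \& Algorithms}, 2024.
\bibitem{KMW} F. Kuhn, T. Moscibroda, and R. Wattenhofer. Local computation: lower and upper bounds. \emph{J. ACM}, 2016.
\bibitem{LRY} R. Levi, R. Rubinfeld, and A. Yodpinyanee. Local computation algorithms for graphs of non-constant degrees. \emph{Algorithmica}, 2017.
\bibitem{MS} S. Mitrovi\'c and W.-H. Sheu. Tight query depth of recursive randomized greedy MIS. arXiv:2611.29854, 2026.
\bibitem{NO} H. N. Nguyen and K. Onak. Constant-time approximation algorithms via local improvements. In \emph{FOCS}, 2008.
\bibitem{OS} R. O'Donnell and R. Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.}, 2007.
\bibitem{PR} M. Parnas and D. Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theoret. Comput. Sci.}, 2007.
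\bibitem{RV} M. Rahman and B. Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.}, 45(3), 2017.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
\bibitem{RTVX} R. Rubinfeld, G. Tamir, S. Vardi, and N. Xie. Fast local computation algorithms. In \emph{ICS}, 2011.
\bibitem{YYI} Y. Yoshida, M. Yamamoto, and H. Ito. An improved constant-time approximation algorithm for maximum matchings. In \emph{STOC}, 2009.
\end{thebibliography}
\end{document}
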